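\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{\textsc{Exceptional bundles on $\PP^3$ and quartic surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

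\begin{abstract}
We prove that an exceptional vector bundle $E$ on $\PP^3$ can be obtained from line bundles by mutations if and only if $\Ext^1(E,E(4))=0$, and that this is equivalent to an explicit inequality on the slope of $E$. This reduces the classification of exceptional bundles on $\PP^3$ to the vanishing of one group, and completes it for all slopes outside an explicit family of short intervals. We do not prove that the group always vanishes.

The proof produces new exceptional objects orthogonal to $E$, by lifting spherical objects from a quartic surface. These are located using the action of a hyperbolic isometry on Bridgeland stability conditions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Exceptional bundles are the rigid building blocks of the derived category of a Fano variety, and the standard way to produce them is by \emph{mutation}. On the projective plane every exceptional bundle arises from line bundles in this way \cite{DLP,GR}, and on a del Pezzo surface every exceptional object belongs to a full exceptional collection \cite{KO}. Whether the same holds in dimension three is a long-standing problem, already for $\PP^3$.

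In this paper we show that for a given bundle on $\PP^3$ the question is decided by a single Ext group, whose vanishing can be read off from the slope.

\subsection{Background on $\PP^3$}
An object $E\in\Db(\PP^3)$ is \emph{exceptional} if $\RHom(E,E)=\CC$. It is \emph{constructible} if, up to shift, it belongs to a collection obtained by mutations from $(\cO,\cO(1),\cO(2),\cO(3))$. The expectation, going back to the work on helices in \cite{GR,BP}, is that every exceptional object is constructible.

The known results are of two kinds. The first kind assumes that a collection of maximal length is given.
\begin{enumerate}
\item Nogin \cite{Nogin} classified the semiorthonormal bases of $K_0(\PP^3)$.
\item Polishchuk \cite{Pol} deduced that all full exceptional collections of bundles are related by mutations, and Nordskova--Van den Bergh \cite{NVdB} extended this to collections of arbitrary objects.
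\end{enumerate}
The second kind concerns a single bundle, of rank $r$ and first Chern class $c$.
\begin{enumerate}
\setcounter{enumi}{2}
\item The bundle is stable \cite{Zube}, and Riemann--Roch shows that $r$ divides $2c^2+1$.
\item This divisibility is not sufficient. Liu \cite{Liu} excluded the case $r=2c^2+1$ with $|c|\geq4$, and the case $(r,c)=(27,11)$.
\end{enumerate}
What separates the two kinds is a way of producing further exceptional objects from a single one.

\subsection{New results}
The following is our main result.

\begin{thm}[=\ref{main}]\label{main intro}
Let $E$ be an exceptional bundle on $\PP^3$ of rank $r$ and slope $\mu=c/r$. Then the following are equivalent.
\begin{enumerate}
\item\label{i1} $E$ is constructible.
\item\label{i2} $\Ext^1(E,E(4))=0$.
\item\label{i3} The restriction of $E$ to some (equivalently, every) complete intersection of two quartics has only scalar endomorphisms.
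\item\label{i4} For all integers $r',c'$ such that $0<r'<r$, $r'$ divides $2c'^2+1$, and $x:=|\mu-c'/r'|\leq2$, we have
\[
x(4-x)>\frac{1}{2r'^2}-\frac{1}{2r^2}.
\]
\end{enumerate}
\end{thm}

Condition \eqref{i4} resembles the inequalities of Dr\'ezet--Le Potier \cite{DLP} on the plane. Since it involves only $r$ and $c$, it gives a criterion with no cohomological hypothesis.

\begin{cor}[=\ref{cf}]\label{cf intro}
Let $E$ be an exceptional bundle on $\PP^3$ whose slope has continued fraction $[a_0;a_1,\ldots,a_n]$ with $a_1,\ldots,a_n\leq5$. Then $E$ is constructible.
\end{cor}

There is also a statement for complexes. Its hypothesis says that the pullback of $E$ to the Calabi--Yau fourfold $\mathrm{Tot}(\omega_{\PP^3})$ has no self-extensions in non-zero degrees.

\begin{cor}[=\ref{objects}]
An exceptional object $E\in\Db(\PP^3)$ is constructible if and only if $\Hom^i(E,E(4k))=0$ for all $i\neq0$ and $k\geq0$.
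\end{cor}

\begin{remark}
These results fall short of the full classification, since we do not show that \eqref{i2} holds for every exceptional bundle. By \ref{main intro}, the classification of exceptional bundles is equivalent to this vanishing. The slope $11/27=[0;2,2,5]$ of Liu's isolated example is covered by \ref{cf intro}. His infinite family violates \eqref{i4}, and is not covered.
\end{remark}

\subsection{Strategy}
Let $Y$ be a very general quartic surface, and let $\cA$ be the orthogonal complement of $E$. Up to shift, the Serre functor of $\cA$ restricts to an autoequivalence $\Theta$ of $\Db(Y)$. In \S\ref{lifting section} we show that an object $V$ on $Y$ lifts to $\cA$ provided that the complexes $\RHom(V,\Theta^jV)$ vanish in degrees one and two.

To find such objects we use stability conditions on $Y$. As recalled in \S\ref{hyperbolic section}, these cover a punctured hyperbolic plane, on which $\Theta$ acts as a translation along a geodesic. In \S\ref{axis section} we use congruences to keep the punctures away from this geodesic, and then select two orbits of punctures close to it. The corresponding spherical objects lift, and together with $E$ they give a semiorthonormal triple in $K_0(\PP^3)$. Nogin's theorem then applies.

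Several ingredients are borrowed. The relation between the Serre functor of $\cA$ and autoequivalences of an anticanonical divisor appears in \cite{Add,KP}, and Pirozhkov \cite{Pir} used it to classify admissible subcategories of $\Db(\PP^2)$. Restriction to a quartic is used in \cite{Zube,Pol}, and is combined with stability conditions in \cite{Liu,NVdB}. For the hyperbolic picture, see \cite{Kaw,BB}.

\subsection{Conventions}
We work over $\CC$, and write $\Hom^i(A,B):=\Hom(A,B[i])$. All functors are derived. In the upper half plane $\HH$, the words segment, disc, distance and convex refer to the hyperbolic metric.

\section{Lifting from a Quartic Surface}\label{lifting section}

Throughout, $X=\PP^3$, and $E$ is an exceptional bundle on $X$ of rank $r$ and slope $\mu=c/r$. We fix a smooth quartic $i\colon Y=\{f=0\}\hookrightarrow X$ whose Picard group is generated by $\cO_Y(1)$, and write $F:=i^*$ and $W:=FE$.

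\subsection{The orthogonal complement}
The triangles $B(-4)\to B\to i_*FB$, together with Serre duality, show that $W$ is spherical and that
\begin{equation}\label{chi}
\chi(FA,FB)=\chi(A,B)+\chi(B,A).
\end{equation}
Set $\cA:=\{A\in\Db(X)\mid\RHom(A,E)=0\}$. The inclusion of $\cA$ has a right adjoint $P$, and $W$ has an inverse twist $T_W^{-1}$, which is an autoequivalence \cite{ST}. They are given by triangles
\[
PB\to B\to\RHom(B,E)^*\otimes E,\qquad T_W^{-1}G\to G\to\RHom(G,W)^*\otimes W.
\]
Note that $T_W^{-1}W\cong W[1]$. The functor $F\colon\cA\to\Db(Y)$ has right adjoint $R:=Pi_*$. For $A\in\cA$ and $G\in\Db(Y)$ we define
\[
\Theta_\cA A:=P(A(-4)),\qquad \Theta G:=T_W^{-1}(G(-4)),
\]
and we write $\nu_A$ for the composition $\Theta_\cA A\to A(-4)\xrightarrow{f}A$.

\begin{lemma}\label{triangles}
Let $A\in\cA$ and $G\in\Db(Y)$.
\begin{enumerate}
\item\label{t1} The unit fits into a triangle $\Theta_\cA A\xrightarrow{\nu_A}A\to RFA$.
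\item\label{t2} $F\Theta_\cA A\cong\Theta FA$.
\item\label{t3} The counit fits into a triangle $\Theta G[1]\to FRG\to G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply $P$ to the triangle $A(-4)\to A\to i_*FA$.\\
(2) The restriction map $\RHom(A(-4),E)\to\RHom(FA(-4),W)$ has fibre $\RHom(A,E)=0$. Hence $F$ takes the triangle defining $\Theta_\cA A$ to the triangle defining $\Theta FA$.\\
(3) Consider the standard triangle $G(-4)[1]\to i^*i_*G\to G$. The left adjoint of $i^*$ sends $G(-4)[1]$ to $i_*G$, and the first map in the triangle is the unit of this adjunction. It thus induces an isomorphism $\RHom(i_*G,E)\cong\RHom(G(-4)[1],W)$, under which the composition
\[
G(-4)[1]\to i^*i_*G\to\RHom(i_*G,E)^*\otimes W
\]
becomes coevaluation. So the composition has fibre $\Theta G[1]$. The second map has fibre $FRG$, and the result follows from the octahedral axiom.
\end{proof}

\subsection{Nilpotence}
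Multiplication by $f$ is not nilpotent on $X$, but it becomes so on $\cA$. Write
\[
\nu^n_A:=\nu_A\circ\nu_{\Theta_\cA A}\circ\cdots\circ\nu_{\Theta_\cA^{n-1}A}\colon\Theta_\cA^nA\to A.
\]

\begin{prop}\label{nilpotent}
There exists $N\geq1$ such that $\nu_A^N=0$ for all $A\in\cA$.
\end{prop}
\begin{proof}
Say that $B\in\Db(X)$ has \emph{level at most $n$} if $g\circ\nu_A^n=0$ for all $A\in\cA$ and all morphisms $g$ from $A$ to a shift of $B$. This property passes to shifts, finite sums and summands, and $E$ has level zero.

Level is subadditive. Indeed, suppose that $B'\to B\to B''$ is a triangle whose outer terms have levels at most $n'$ and $n''$. For $g\colon A\to B$, the map $g\circ\nu_A^{n''}$ factors through a map $\Theta_\cA^{n''}A\to B'$, and so $g\circ\nu_A^{n'+n''}=0$.

Further, if $B$ has level at most $n$, then $B(4)$ has level at most $n+1$. This is because for $g\colon A\to B(4)$, the map $g\circ\nu_A$ factors as
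\[
\Theta_\cA A\to A(-4)\xrightarrow{g(-4)}B\xrightarrow{f}B(4).
\]

Hence the objects of finite level form a thick subcategory containing $E(4k)$ for all $k\geq0$. The $\cO(4k)$ classically generate $\Db(X)$ \cite[Thm.~4]{Orlov}, so this subcategory contains $E\otimes E^*\otimes B$, and thus its summand $B$, for every $B$. By Beilinson's resolution every object is an iterated extension of four objects, each a sum of shifts of one of $\cO,\ldots,\cO(3)$. Thus a single $N$ bounds the level of all objects. Now take $g$ to be the identity of $A$.
\end{proof}

\begin{cor}\label{devissage}
Let $A,B\in\cA$ and $i\in\ZZ$. If $\Hom^i(FA,\Theta^jFB)=0$ for $0\leq j<N$, then $\Hom^i(A,B)=0$.
\end{cor}
\begin{proof}
By \ref{triangles} there are exact sequences
\[
\Hom^i(A,\Theta_\cA^{j+1}B)\xrightarrow{\nu}\Hom^i(A,\Theta_\cA^jB)\to\Hom^i(FA,\Theta^jFB).
\]
So every element of $\Hom^i(A,B)$ factors through $\nu_B^N=0$.
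\end{proof}

\subsection{The lifting theorem}

\begin{thm}\label{lifting}
Suppose that $V\in\Db(Y)$ satisfies $\Hom^1(V,\Theta^jV)=\Hom^2(V,\Theta^jV)=0$ for all $j\geq1$. Then $V\cong F\widetilde V$ for some $\widetilde V\in\cA$.
\end{thm}
\begin{proof}
We first construct $A_n\in\cA$ with $FA_n\cong V\oplus\Theta^nV[1]$, for all $n\geq1$. We can take $A_1:=RV$, since the triangle in \ref{triangles}\eqref{t3} splits.

Given $A_n$, put $G:=\Theta^nV[1]$. The projection $FA_n\to G$ is adjoint to a map $A_n\to RG$, whose fibre we call $A_{n+1}$. The octahedral axiom for $FA_n\to FRG\to G$ gives a triangle
\[
FA_{n+1}\to V\to\Theta G[1]=\Theta^{n+1}V[2].
\]
The last map is zero by assumption, so $A_{n+1}$ has the required property.

Now put $n:=N+1$ and $A:=A_n$. For $1\leq j\leq N$, the space $\Hom^1(FA,\Theta^jFA)$ is the sum of two copies of $\Hom^1(V,\Theta^jV)$, one copy of $\Hom^2(V,\Theta^{n+j}V)$, and
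\[
\Hom(\Theta^{n-j}V,V)\cong\Hom^2(V,\Theta^{n-j}V)^*.
\]
All of these vanish, so $\Hom^1(A,\Theta_\cA A)=0$ by \ref{devissage}. By \ref{triangles}\eqref{t1}, the ring homomorphism $\End(A)\to\End(FA)$ is therefore surjective. These algebras are finite dimensional, so the projector onto $V$ lifts to an idempotent. We take $\widetilde V$ to be the corresponding summand of $A$.
\end{proof}

\section{Spherical Objects and the Hyperbolic Plane}\label{hyperbolic section}

We keep the setup of \S\ref{lifting section}. In this section we describe when a spherical object on $Y$ is stable, and use this to interpret the vanishing of $\Ext^1(E,E(4))$.

\subsection{Roots and holes}\label{holes}
We write Mukai vectors on $Y$ as triples $v_1=(r_1,c_1,s_1)$, where the first Chern class is $c_1$ times the hyperplane class. Thus
\[
\chi(v_1,v_2)=r_1s_2+r_2s_1-4c_1c_2.
\]
A \emph{root} is a vector with $\chi(v_1,v_1)=2$, that is $r_1s_1=2c_1^2+1$. It is \emph{positive} or \emph{negative} according to the sign of $r_1$. Its \emph{hole} is the point
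\[
p(v_1):=\frac{c_1}{r_1}+\frac{\sqrt{-1}}{\sqrt2\,|r_1|}\in\HH.
\]
We apply the same words to spherical objects, via their Mukai vectors. For two roots, substituting for $s_1$ and $s_2$ gives
\begin{equation}\label{pairing}
r_1r_2\,\chi(v_1,v_2)=2(r_1c_2-r_2c_1)^2+r_1^2+r_2^2.
\end{equation}
In particular $\chi(v_1,v_2)$ is non-zero, with the sign of $r_1r_2$.

Since $r_1$ and $c_1$ are coprime, each vertical line contains at most one hole. A vertical strip of finite width contains only finitely many holes above any given height. We write $\HH^\circ$ for the complement of the holes.

For $z\in\HH$ put $Z_z(v_1):=4c_1z-s_1-2r_1z^2$. Sending a real vector with $\chi(v_1,v_1)>0$ to the zero of this quadratic is the usual identification of the projective model of the hyperbolic plane with $\HH$. Under it, positive combinations of two positive roots map to the segment between their holes. For a root with hole $q$,
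\begin{equation}\label{charge}
Z_z(v_1)=-2r_1(z-q)(z-\bar q)=-2r_1|z-\bar q|^2\,\frac{q-z}{q-\bar z}.
\end{equation}
Hence, if $v_1$ is positive, \emph{the argument of $Z_z(v_1)$ is the angle at $z$, measured anticlockwise, from the downward vertical to the segment towards $q$}.

Tensoring by $\cO(1)$ acts on $\HH$ by $z\mapsto z+1$. A spherical twist acts by the half-turn about the corresponding hole, and exchanges positive and negative roots. Both permute the functionals $Z_z$ accordingly, up to complex scalars. In particular the set of holes is preserved by $z\mapsto z+1$ and $z\mapsto-1/(2z)$. These generate a Hecke group of finite covolume, so the holes accumulate at every real point.

\subsection{Stability conditions}\label{facts}
Let $\cS$ be the set of stability conditions in Bridgeland's distinguished component whose central charge is $Z_z$ for some $z$. Let $U\subset\HH^\circ$ be the set of points with no hole vertically above them. We use the following known results.
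\begin{enumerate}
\item[(S1)] The map $\cS\to\HH^\circ$ is a covering \cite[Thm.~1.1]{Br}. For a fixed spherical object, stability is an open condition and semistability is a closed condition \cite[\S9]{Br}.
\item[(S2)] There is a continuous section $z\mapsto\sigma_z$ over $U$, for which all skyscraper sheaves $\cO_y$ are stable of phase one. Up to the usual action of $\CC$, which rescales the central charge and adds a constant to all phases, $\sigma_z$ is the only stability condition with central charge in $\CC^\times Z_z$ for which the $\cO_y$ are stable of equal phase \cite[\S\S6, 10, 11]{Br}.
\item[(S3)] At a general point of the boundary in $\cS$ of the image of this section, there is a spherical bundle $S$ such that the stable factors of each $\cO_y$ are either $S$ and $T_S\cO_y$, or $S[2]$ and $T_S^{-1}\cO_y$ \cite[Thm.~12.1]{Br}. The remaining case of that theorem requires a $(-2)$-curve.
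\item[(S4)] A spherical bundle on $Y$ is slope stable, and is determined by its Mukai vector \cite[3.5, 3.14]{Mukai}. For $z$ vertically above its hole, it is $\sigma_z$-stable of phase zero \cite[Thm.~0.2]{Huy}.
\item[(S5)] Let $\sigma\in\cS$. The stable factors of a $\sigma$-semistable spherical object are spherical \cite[Lemma~6.2]{BM}. Every root is the Mukai vector of a $\sigma$-semistable spherical object, by \cite[Thm.~2.15]{BM} applied in a chamber whose closure contains $\sigma$.
\end{enumerate}

The following is a form of the wall analysis in \cite[\S6]{BM}. We include the proof, since we need the precise statement.

\begin{lemma}\label{stable}
Let $\sigma\in\cS$ lie over $z$.
\begin{enumerate}
\item\label{s1} In each phase there is at most one positive, and at most one negative, stable spherical object. If both exist, then $z$ lies between their holes.
\item\label{s2} A semistable spherical object $V$ with hole $q$ is stable if and only if the open segment $(z,q)$ contains no hole.
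\item\label{s3} If $V$ in \eqref{s2} is positive and not stable, then it has two stable factors up to isomorphism, and the hole of the positive one lies on $(z,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Non-isomorphic stable objects of the same phase have $\Hom^i=0$ for $i\neq1$, by Serre duality. Hence $\chi\leq0$, so they have opposite signs by \eqref{pairing}. By \eqref{charge} their holes lie in opposite directions from $z$.\\
(2), (3) After a shift, we can assume that $v:=v(V)$ is positive. Suppose that $V$ is not stable. Roots are primitive, so by (S5) and \eqref{s1} it has exactly two stable factors $S$ and $T$, with $S$ positive. Write $v=a\,v(S)+b\,v(T)$ with $a,b\geq1$. Then $a\,v(S)$ is a positive combination of the positive roots $v$ and $-v(T)$, so the hole of $S$ lies strictly between $q$ and the hole of $T$. It is on the same side of $z$ as $q$, and so lies on $(z,q)$.

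Conversely, suppose that $V$ is stable and that the hole of a positive root $w$ lies on $(z,q)$. By (S5), $w$ is the class of a semistable spherical object, and after an even shift this has the same phase as $V$. Hence $w=a\,v+b\,v(T)$ with $a,b\geq1$, where $T$ is the negative stable object of that phase. As before, $q$ lies between the holes of $w$ and $T$. This is impossible, since the first lies on $(z,q)$ and the second lies beyond $z$.
\end{proof}

\begin{cor}\label{propagate}
Let $\Omega\subset\HH^\circ$ be connected, with a continuous section $\Omega\to\cS$. Let $V$ be a spherical object with hole $q$, and suppose that $(z,q)$ contains no hole for all $z\in\Omega$. If $V$ is stable at one point of $\Omega$, then it is stable at every point.
\end{cor}
\begin{proof}
By \ref{stable}\eqref{s2} and (S1), the stable locus is open and closed in $\Omega$.
\end{proof}

\subsection{Holes and self-extensions}
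Write $h:=1/(\sqrt2\,r)$, so that $W$ has hole $p:=\mu+h\sqrt{-1}$ and $W(4)$ has hole $p+4$. Let $e$ be the open segment $(p,p+4)$, and let
\[
\Delta:=\{z\in\HH\mid\mu<\re z<\mu+4,\ |z-\mu-2|^2\geq4+h^2\}
\]
be the set of points on or above $e$. All these points have height greater than $h$, so $\Delta$ contains only finitely many holes.

\begin{prop}\label{ext and holes}
If $\Ext^1(E,E(4))=0$, then $\Delta$ contains no hole.
\end{prop}
\begin{proof}
Since $E$ is exceptional, $\Ext^1(E,E(4))\cong\Ext^1(W,W(4))\cong\Ext^1(W(4),W)^*$. We suppose that $\Delta$ contains a hole, and show that the last group is non-zero.

Choose a small $\varepsilon>0$ such that all holes in $\Delta$ have real part greater than $\mu+\varepsilon$. Consider the stability conditions $\sigma_z$, with phase functions $\phi_z$, along the ray $L:=\{z\in\Delta\mid\re z=\mu+\varepsilon\}\subset U$. By (S4) and \ref{propagate}, $W$ is stable along $L$, with phase in $(-1,0)$. Moving horizontally at a great height shows in the same way that $W(4)$ is stable at all sufficiently high points of $L$, with phase in $(0,1)$.

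The segments from $p+4$ to the points of $L$ cover the part of $\Delta$ to the right of $L$, so one of them passes through a hole. Hence by \ref{stable} there is a highest point $z\in L$ at which $W(4)$ is not stable. There it is semistable, of phase in $(0,1)$, with a positive stable factor $S$ whose hole lies on $(z,p+4)$, and a negative stable factor $T$.

For $z'\in L$ slightly above $z$, the segment $(z',p+4)$ passes above the hole of $S$. Thus $\phi_{z'}(S)<\phi_{z'}(W(4))$, and as both objects are stable at $z'$, we have $\Hom(W(4),S)=0$. It follows that $T$ is a quotient of $W(4)$ among the $\sigma_z$-semistable objects of its phase. The kernel has no non-zero map to $W$, whose phase is smaller, and so
\[
\Hom^1(T,W)\hookrightarrow\Hom^1(W(4),W).
\]

If $z\in e$, then $W[1]$ has the same phase as $T$. Hence $T\cong W[1]$ by \ref{stable}\eqref{s1}, and $\Hom^1(T,W)\neq0$. Otherwise $0<\phi_z(T)-\phi_z(W)<1$, so by Serre duality $\Hom^i(T,W)=0$ for $i\neq1,2$. Since $\chi(T,W)<0$ by \eqref{pairing}, again $\Hom^1(T,W)\neq0$.
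\end{proof}

\section{The Axis of $\Theta$}\label{axis section}

In this section we construct two spherical objects to which \ref{lifting} applies.

\subsection{A strip without holes}
The functor $\Theta$ acts on $\HH$ by
\[
\gamma(z)=\mu-\frac{h^2}{z-\mu-4},
\]
which takes $p+4$ to $p$. Its fixed points are $\mu+2\pm\rho$, where $\rho^2=4-h^2$. Thus $\gamma$ is a translation from right to left along the geodesic $\mathfrak a$ joining these points. Its trace is $4/h$, so the translation length $\ell$ satisfies
\begin{equation}\label{length}
\cosh^2(\ell/2)=8r^2.
\end{equation}
The function
\[
d(z):=\sqrt2\,r\;\frac{|z-\mu-2|^2-\rho^2}{\im z}
\]
equals $2\sqrt2\,r\rho$ times the hyperbolic sine of the signed distance from $z$ to $\mathfrak a$, and so is $\gamma$-invariant. We have $d(p)=d(p+4)=2$, and $0<d<2$ on $e$.

\begin{lemma}\label{congruence}
If $q$ is a hole, then $d(q)$ is an even integer different from $0$ and $-2$.
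\end{lemma}
\begin{proof}
Let $(r',c',s')$ be the positive root with hole $q$. Put $a:=rc'-r'c$, and let $\chi$ be its Euler pairing with $W$. Expanding, and using \eqref{pairing}, gives
\[
d(q)=\chi-8a,\qquad rr'\chi=2a^2+r^2+r'^2.
\]
Since $r$ and $r'$ are odd, $\chi$ is even. If $d(q)=0$ then $2a^2+2\equiv0\pmod 8$, which is impossible.

If $d(q)=-2$, then $2a^2+(r+r')^2=8arr'$. Put $r+r'=2m$, so that $a^2+2m^2=4arr'$. Parity then gives, in turn,
\begin{align*}
a&=2b,& 2b^2+m^2&=4brr',\\
m&=2n,& b^2+2n^2&=2brr',\\
b&=2b',& 2b'^2+n^2&=2b'rr'.
\end{align*}
Thus $n$ is even, and $8$ divides $r+r'$. On the other hand $r$ divides $2c^2+1$, so $-2$ is a square modulo each of its prime factors. Since $r>0$, this gives $r\equiv1$ or $3\pmod 8$. The same holds for $r'$, which is a contradiction.
\end{proof}

In particular the convex strip $\mathcal N:=\{z\mid|d(z)|<2\}$, which contains both $e$ and $\mathfrak a$, contains no hole.

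\subsection{Two orbits of holes}
We call a hole \emph{low} if $d<0$ there. For low holes $q_1,\ldots,q_m$, let $\Sigma(q_1,\ldots,q_m)$ be the closed convex hull of their $\gamma$-orbits. It contains $\mathfrak a$ and is compact modulo $\gamma$, so it contains only finitely many orbits of holes. In the Klein model its closure is the convex hull of a compact set, namely the orbits together with the two ends of $\mathfrak a$. Hence its extreme points lie in the given orbits.

\begin{prop}\label{polygon}
There are low holes $q_1$ and $q_2$, in different orbits, such that both are extreme points of $\Sigma(q_1,q_2)$, and the only holes in $\Sigma(q_1,q_2)$ are those in their orbits.
\end{prop}
\begin{proof}
Write $t(z)$ for the distance from $z$ to $\mathfrak a$. Since $d$ takes integer values on holes, there is a low hole $q_1$ with $t_1:=t(q_1)$ minimal. By \ref{congruence} we have $|d(q_1)|>2$, so $\sinh t_1>1/(\sqrt2\,r\rho)$. Using \eqref{length},
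\begin{equation}\label{room}
\coth^2t_1<1+2r^2\rho^2=8r^2=\cosh^2(\ell/2).
\end{equation}

Call a low hole $q$ \emph{admissible} if it is not in the orbit of $q_1$, and $q_1$ is an extreme point of $\Sigma(q_1,q)$. We first show that admissible holes exist. Let $u(z)$ be the signed distance along $\mathfrak a$ from the projection of $q_1$ to the projection of $z$. On the low side of $\mathfrak a$, the equation
\[
\cosh u\cdot\coth t=\coth t_1
\]
defines a geodesic through $q_1$, which shares no end with $\mathfrak a$. The points where the left hand side is larger lie on the same side of it as $\mathfrak a$, and these include the rest of the orbit of $q_1$. The holes accumulate at every real point, so there are low holes $q$ with $u(q)$ arbitrarily close to $\ell/2$. By \eqref{room}, we can choose $q$ with $\cosh u>\coth t_1$ on its whole orbit. Then the geodesic meets $\Sigma(q_1,q)$ only in $q_1$, and supports it there, so $q$ is admissible.

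Choose an admissible $q_2$ for which $\Sigma:=\Sigma(q_1,q_2)$ contains as few orbits of holes as possible. The set $\{t\leq t(q_2)\}$ is strictly convex and contains $\Sigma$. Hence every point of $\Sigma$ with $t=t(q_2)$ is extreme, and in particular $q_2$ is extreme.

Suppose that $\Sigma$ contains a hole $q$ in a third orbit. It is low by \ref{congruence}, and it is not extreme, so $t_1\leq t(q)<t(q_2)$. Then $\Sigma(q_1,q)$ is contained in $\Sigma$ and does not contain $q_2$. Thus $q$ is admissible, and contradicts the choice of $q_2$.
\end{proof}

\subsection{Equivariance}\label{equivariance section}
For the remainder of this section, we assume that $\Delta$ contains no hole. Then $\Delta\subset U$. As $\mathcal N$ is simply connected, there is a unique continuous section $z\mapsto\tau_z$ of $\cS$ over $\mathcal N$ with $\tau_z=\sigma_z$ for all $z\in e$.

\begin{lemma}\label{equivariant}
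For all $z\in\mathcal N$, the stability conditions $\Theta(\tau_z)$ and $\tau_{\gamma z}$ agree up to the action of $\CC$.
\end{lemma}
\begin{proof}
Let $D$ be the open right half of a small disc about $p$, and let $D'$ be the open left half of the disc of the same radius about $p+4$. Both lie in $U$, and $\gamma D'=D$.

The section $\sigma_z$ over $D$ extends to the radius vertically below $p$. Let $\sigma$ be a general point of this extension, lying over $z_0$. By (S4) and \ref{propagate}, $W$ is $\sigma$-stable, and by \eqref{charge} its phase is $-1$. Thus $W[2]$ is the positive stable spherical object of phase one. By \ref{stable}\eqref{s1}, the second case of (S3) must hold, with $S=W$. Hence all $\cO_y$ are stable of equal phase for $T_W(\sigma)$. By (S2), $T_W(\sigma)$ agrees up to $\CC$ with $\sigma_w$, where $w$ is the point above $p$ opposite to $z_0$. In other words $\Theta(\sigma_{w+4})$ agrees with $\sigma$ up to $\CC$.

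By uniqueness of lifts along a covering, $\Theta(\sigma_z)$ and $\sigma_{\gamma z}$ therefore agree up to $\CC$ for all $z\in D'$. The sets $D\cap\mathcal N$ and $D'\cap\mathcal N$ are convex and meet $e$, so on both $\tau_z=\sigma_z$. The statement thus holds on $D'\cap\mathcal N$, and so on $\mathcal N$, again by uniqueness of lifts.
\end{proof}

To control the phases, we measure angles from a $\gamma$-invariant direction. The vector field $-\nabla d$ is tangent to the geodesics perpendicular to $\mathfrak a$, and never points vertically upwards. Let $\pi\omega(z)\in(-\pi,\pi)$ be the angle from the downward vertical to $-\nabla d$. For a stability condition over $z$ with phase function $\phi_z$, put
\[
\psi_z:=\phi_z-\omega(z).
\]
For a positive stable spherical object, $\pi\psi_z$ is then the angle from $-\nabla d$ to the direction of its hole, modulo $2\pi$. We also put $\Phi:=\Theta[1]$, which takes the positive root with hole $q$ to the positive root with hole $\gamma q$.

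\begin{lemma}\label{phases}
If $z\in\mathcal N$ and $G$ is $\tau_z$-stable, then $\Phi G$ is $\tau_{\gamma z}$-stable and $\psi_{\gamma z}(\Phi G)=\psi_z(G)$.
\end{lemma}
\begin{proof}
By \ref{equivariant}, $\Phi G$ is stable and the difference $\psi_{\gamma z}(\Phi G)-\psi_z(G)$ does not depend on $G$. We compute it for $G=W(4)$, where $\Phi G\cong W[2]$.

Applying \ref{propagate} to $\Delta$, with one of its vertical sides added, shows that $W(4)$ and $W$ are stable at the top point of $e$, with $\psi$ equal to $\frac12$ and $-\frac12$ respectively. Since $\mathcal N$ is convex, and has $p$ and $p+4$ on its boundary, both are then stable throughout $\mathcal N$. The direction from $z\in\mathcal N$ to $p$ or $p+4$ is never that of $-\nabla d$, because $d(z)<2$. Hence their values of $\psi$ are never even integers, and so $\psi(W(4))$ and $\psi(W[2])$ lie in $(0,2)$ throughout $\mathcal N$.

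The difference is an even integer, since $\gamma$ preserves both angles and $d$. It is therefore zero.
\end{proof}

\subsection{The two spherical objects}

\begin{thm}\label{two objects}
Suppose that $\Delta$ contains no hole. Then there are spherical objects $V_1,V_2\in\Db(Y)$ such that
\begin{enumerate}
\item\label{v1} $\Hom^i(V_2,V_1)=0$ for $i\neq2$.
\item\label{v2} $\Hom^i(V_a,\Theta^jV_b)=0$ for $a,b\in\{1,2\}$, $j\geq1$ and $i\neq j+2$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Sigma=\Sigma(q_1,q_2)$ be as in \ref{polygon}, and let $Q$ be the set of holes in it. These are all extreme points, so $\Sigma^\circ:=\Sigma\setminus Q$ is convex. Hence the section $\tau$ extends from $\mathfrak a$ to $\Sigma^\circ$.

\emph{Step 1: the objects $V_q$.} Let $q\in Q$. By (S5), \ref{stable} and \ref{propagate}, there is a positive spherical object $V_q$ with hole $q$ which is stable throughout $\Sigma^\circ$. The direction from $z\in\Sigma^\circ$ to $q$ is never that of $+\nabla d$, since otherwise $q$ would lie strictly between $z$ and its projection to $\mathfrak a$, and so would not be extreme. Thus $\psi_z(V_q)$ is never an odd integer. After an even shift, we can assume that
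\[
-1<\psi_z(V_q)<1\quad\text{for all }z\in\Sigma^\circ.
\]
By \ref{phases}, at a point of $\mathfrak a$ the positive objects $\Phi V_q$ and $V_{\gamma q}$ are stable of the same phase. Hence $\Phi V_q\cong V_{\gamma q}$ by \ref{stable}\eqref{s1}.

\emph{Step 2: morphisms between them.} Distinct points of $Q$ have distinct projections to $\mathfrak a$, again as they are extreme. Write $q\prec q'$ if the projection of $q$ lies to the left of that of $q'$. In this case let $z$ be the midpoint of $q$ and $q'$. The two holes lie in opposite directions from $z$, with $q'$ on the right of the perpendicular to $\mathfrak a$ through $z$. Thus
\[
0<\psi_z(V_{q'})=\psi_z(V_q)+1<1.
\]
So $V_{q'}$ and $V_q[1]$ are non-isomorphic stable objects of the same phase, and hence
\begin{equation}\label{degree two}
\Hom^i(V_{q'},V_q)=0\quad\text{for }q\prec q'\text{ and }i\neq2.
\end{equation}

\emph{Step 3: conclusion.} Replacing $q_2$ by another point of its orbit, we can assume that $\gamma q_2\prec q_1\prec q_2$. Put $V_a:=V_{q_a}$. Then \eqref{v1} is a case of \eqref{degree two}. For $j\geq1$ we have $\gamma^jq_b\prec q_a$ and $\Theta^jV_b\cong V_{\gamma^jq_b}[-j]$, so \eqref{v2} also follows from \eqref{degree two}.
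\end{proof}

\section{Constructibility}

\subsection{Completing to a basis}
A sequence of classes $x_1,\ldots,x_m\in K_0(X)$ is \emph{semiorthonormal} if $\chi(x_a,x_a)=1$ for all $a$, and $\chi(x_b,x_a)=0$ for $a<b$.

\begin{prop}\label{basis}
If $\Delta$ contains no hole, then $[E]$ belongs to a semiorthonormal basis of $K_0(X)$.
\end{prop}
\begin{proof}
By \ref{two objects}\eqref{v2} and \ref{lifting}, there are $A_1,A_2\in\cA$ with $FA_a\cong V_a$. By \eqref{chi}, $\chi(A_a,A_a)=1$. We claim that $\RHom(A_2,A_1)=0$.

For $i\leq1$, we have $\Hom^i(V_2,\Theta^jV_1)=0$ for all $j\geq0$, so $\Hom^i(A_2,A_1)=0$ by \ref{devissage}. For $i\geq2$, Serre duality and the definition of $P$ give
\[
\Hom^i(A_2,A_1)^*\cong\Hom^{3-i}(A_1,A_2(-4))\cong\Hom^{3-i}(A_1,\Theta_\cA A_2).
\]
This vanishes by \ref{devissage}, since $\Hom^{3-i}(V_1,\Theta^jV_2)=0$ for all $j\geq1$.

Thus $[E],[A_1],[A_2]$ is semiorthonormal. The Euler form is unimodular on its span, so $K_0(X)$ is the direct sum of this span and its left orthogonal, which is generated by a single class $x$. The Gram matrix of the resulting basis is triangular. Its determinant is one, as can be computed using $\cO,\ldots,\cO(3)$, and so $\chi(x,x)=1$.
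\end{proof}

\subsection{Proof of the main result}
We require two results from the theory of helices.
\begin{enumerate}
\item[(H1)] Every constructible object is a shift of a vector bundle $E'$, and $\Ext^i(E',E'(4k))=0$ for all $i>0$ and $k\geq0$ \cite[\S\S2--3]{BP}.
\item[(H2)] Every semiorthonormal basis of $K_0(\PP^3)$ is obtained from $[\cO],\ldots,[\cO(3)]$ by mutations, changes of sign, and an isometry of the Euler form \cite{Nogin}.
\end{enumerate}

\begin{thm}\label{main}
For an exceptional bundle $E$ on $\PP^3$, the four conditions in \ref{main intro} are equivalent.
\end{thm}
\begin{proof}
We first observe that \eqref{i4} holds if and only if $\Delta$ contains no hole. Consider a positive root $(r',c',s')$ with $x:=c'/r'-\mu\in(0,4)$. Its hole lies in $\Delta$ if and only if
\[
x(4-x)\leq\frac{1}{2r'^2}-\frac1{2r^2},
\]
and this forces $r'<r$. Replacing $c'$ by $c'-4r'$ preserves the divisibility, and replaces $|\mu-c'/r'|$ by $4-x$. The observation follows.\\
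\eqref{i1}$\Rightarrow$\eqref{i2} is part of (H1), and \eqref{i2}$\Rightarrow$\eqref{i4} is \ref{ext and holes}.\\
\eqref{i2}$\Leftrightarrow$\eqref{i3} We have $\RHom(E,E)=\CC$ and $\RHom(E,E(-4))=\CC[-3]$. Hence the Koszul resolution of a complete intersection $C$ of two quartics gives
\[
\End(E|_C)/\CC\cong\Ext^2(E,E(-8))\cong\Ext^1(E,E(4))^*.
\]
\eqref{i4}$\Rightarrow$\eqref{i1} Identify $K_0(X)\otimes\mathbb Q$ with $\mathbb Q[H]/H^4$ using the Chern character. An isometry commutes with the Serre operator $-\exp(-4H)$, and so is multiplication by some $g(H)$. Preserving the form means that $g(H)g(-H)=1$, so $g=\pm\exp(mH+bH^3)$. Here $m\in\ZZ$, since $g$ is an integral class. Thus, up to sign, an isometry has the same effect on ranks and first Chern classes as tensoring by $\cO(m)$.

Tensoring by $\cO(m)$ preserves constructibility, because $(\cO(1),\ldots,\cO(4))$ is obtained from the standard collection by mutations. Therefore \ref{basis}, (H1) and (H2) give a constructible bundle $E'$ with the same rank and first Chern class as $E$. A root is determined by these two numbers, so $FE'\cong W$ by (S4).

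By (H1) and Serre duality, $\Ext^1(E',E'(-4k))$ and $\Ext^2(E',E'(-4k-4))$ vanish for all $k\geq1$. Hence $\Ext^1(W,W(-4k))=0$, and so
\[
f\colon\Ext^1(E',E(-4k-4))\to\Ext^1(E',E(-4k))
\]
is surjective for all $k\geq1$. These groups vanish for $k\gg0$, so $\Ext^1(E',E(-4))=0$. The isomorphism $FE'\cong W$ thus lifts to a map $E'\to E$. Its determinant is a section of $\cO_X$ which is non-zero on $Y$, so $E'\cong E$.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cf}
Suppose that the exceptional bundle $E$ is not constructible. Then there are integers $r',c'$ with $0<r'<r$ and $r'\mid 2c'^2+1$ such that
\[
\Big|\mu-\frac{c'}{r'}\Big|<\frac{1}{7r'^2}.
\]
In particular, if $\mu=[a_0;a_1,\ldots,a_n]$, then $a_k\geq6$ for some $k\geq1$.
\end{cor}
\begin{proof}
By \ref{main}, condition \eqref{i4} fails for some $r',c'$. Then $x(4-x)<1/(2r'^2)$ with $x\leq2$. Hence $x<\frac12$, and so $x<1/(7r'^2)$. By Legendre's criterion $c'/r'$ is a convergent of $\mu$, say the $(k-1)$-st, where $k\leq n$ since $r'<r$. The standard estimate $x\geq1/((a_k+2)r'^2)$ then gives $a_k\geq6$.
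\end{proof}

\begin{cor}\label{objects}
An exceptional object $G\in\Db(\PP^3)$ is constructible if and only if $\Hom^i(G,G(4k))=0$ for all $i\neq0$ and $k\geq0$.
\end{cor}
\begin{proof}
($\Rightarrow$) is (H1).\\
($\Leftarrow$) Taking $k\gg0$ shows that the complex $G^*\otimes G$ has cohomology sheaves only in degree zero. If the minimal free complex representing $G$ at a point has its extreme terms in degrees $a\leq b$, then by Nakayama's lemma $G^*\otimes G$ has non-zero cohomology there in degree $b-a$. Hence $a=b$ at every point, and $G$ is a shift of a vector bundle. Now apply \ref{main}.
\end{proof}

\end{document}
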